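\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
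\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{Free discontinuity problems in higher codimension\\ and Sobolev approximation of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the existence theorem of De~Giorgi, Carriero, and Leaci to singular sets of arbitrary codimension $k$. The unknowns are a closed set $K$, penalised by $\HH^{n-k}(K)$, and a differential form of degree $k-1$ on its complement. We first show that a small singular set can be expelled from a cube at a controlled cost. We then use this approximation to prove that strong minimisers exist, and that their singular sets are rectifiable and locally Ahlfors regular. No connectedness or other topological constraint is imposed on $K$.
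\end{abstract}

\section{Introduction}

Fix integers $n\ge3$ and $2\le k\le n-1$, put $m:=n-k$, and let $\Omega$ be a bounded open subset of $\R^n$. We denote by $\A(\Omega)$ the class of pairs $(K,u)$ such that $K\subset\Omega$ is relatively closed, $\HH^m(K)<\infty$, and $u$ is a $(k-1)$-form with
\[
 u\in L^1_\loc(\Omega\setminus K),\qquad du\in L^1_\loc(\Omega\setminus K).
\]
Here $du$ is the distributional exterior derivative \emph{in the open set $\Omega\setminus K$}; nothing is required across $K$. Given $\lambda\ge0$ and bounded measurable forms $f$ and $g$, of degrees $k$ and $k-1$, we consider the energy
\begin{equation}\label{eq:E}
 E(K,u;S):=\int_{S\setminus K}\left(|du-f|^p+|\lambda u-g|^q\right)dx+\HH^{m}(K\cap S),
\end{equation}
where $S\subset\Omega$ is a Borel set, and we wish to minimise $E(\cdot,\cdot\,;\Omega)$ in $\A(\Omega)$.

For $k=1$, $p=q=2$, $f=0$ and $\lambda=1$, formula~\eqref{eq:E} would give the Mumford--Shah functional \cite{MS}. For $k\ge2$, the jump of a function is replaced by the flux of $u$ through small spheres linking $K$. For instance, if $n=3$ and $k=2$, the family~\eqref{eq:E} contains
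\begin{equation}\label{eq:curl}
 \int_{\Omega\setminus K}|\operatorname{curl}u|^2\,dx+\int_\Omega|u-g|^q\,dx+\HH^1(K),\qquad 1<q<2,
\end{equation}
where $K$ is a system of vortex filaments with free circulations. The direct method does not apply to these problems, since $\HH^m$ is not lower semicontinuous under Hausdorff convergence. A minimising sequence of sets could break into more and more pieces and become dense in $\Omega$.

\paragraph{Main results}
We write $k':=k/(k-1)$ and $Q_r:=(-r,r)^n$. A \emph{competitor} for $(K,u)$ in an open set $U$ is a pair in $\A(U)$ that coincides with $(K,u)$ outside a compact subset of $U$. Our first result removes a small singular set from the interior of a cube.

\begin{mainthm}\label{thm:A}
Let $p,q\in[1,k')$. There are $\eta_0=\eta_0(n)>0$ and $C=C(n,p,q)$ with the following property. If $0<s<t$ and $(K,u)\in\A(Q_t)$ satisfies
\[
 \HH^m(K)\le\eta_0(t-s)^m,
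\]
then $(K,u)$ has a competitor $(K',u')$ in $Q_t$ such that $K'\cap Q_s=\emptyset$ and
\[
 \HH^m(K')\le C\HH^m(K\setminus Q_s),\qquad
 \int_{Q_t}|du'|^p\le C\int_{Q_t}|du|^p,\qquad
 \int_{Q_t}|u'|^q\le C\int_{Q_t}|u|^q .
\]
\end{mainthm}

No bound on the strength of the singularities of $u$ enters the estimate for $du'$, and $K$ need not be rectifiable. A more precise, localised statement is given in Theorem~\ref{thm:approx}.

For the minimum problem, we assume
\begin{equation}\tag{H}\label{eq:H}
 1<q\le p<\infty,\qquad q<k'.
\end{equation}
The second condition only excludes trivial cases. If $\lambda=0$, the exponent $q$ plays no role. If $\lambda>0$ and $q\ge k'$, every singular set is removable and the problem reduces to a convex one. Under~\eqref{eq:H}, singular sets do occur; see Appendix~\ref{app:example}.

\begin{mainthm}\label{thm:B}
Assume~\eqref{eq:H}.
\begin{enumerate}[(i)]
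\item The functional $E(\cdot,\cdot\,;\Omega)$ has a minimiser in $\A(\Omega)$.
\item If $(K,u)$ is any minimiser, then $K$ is $\HH^m$-rectifiable. Let $K^*\subset K$ be the support of $\HH^m\res K$ in $\Omega$. For every compact set $D\subset\Omega$ there are $C,r_D>0$ such that
\[
 C^{-1}r^m\le\HH^m(K\cap B_r(x))\le E(K,u;B_r(x))\le Cr^m
 \qquad\text{for } x\in K^*\cap D,\ 0<r<r_D.
\]
\end{enumerate}
\end{mainthm}

\paragraph{Background and motivations}
In codimension one, minimisers with a closed singular set, called \emph{strong} minimisers, were obtained by De~Giorgi, Carriero, and Leaci \cite{DCL} and, by another method in the plane, by Dal~Maso, Morel, and Solimini \cite{DMS}. The proof in \cite{DCL} rests on truncations. For Griffith's energy, where these are unavailable, Conti, Focardi, and Iurlano \cite{CFI1,CFI2} replaced them, in two dimensions, with a Sobolev approximation built on a grid whose edges avoid the jump set. Approximations in all dimensions followed in \cite{CCI,CCS}, and further strong existence results can be found in \cite{FLS,LSSV}. All these works concern singular sets of codimension one.

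A theory of Mumford--Shah energies in higher codimension was initiated by Ambrosio and Ghiraldin \cite{AG}; see also \cite{Gh}. They penalise the size of the singular part of the distributional Jacobian $d(v^1dv^2\wedge\dots\wedge dv^k)$ of a map $v\colon\Omega\to\R^k$. They prove the existence of \emph{weak} minimisers, whose singular set is rectifiable but is not known to be closed. In~\eqref{eq:E}, the form $v^1dv^2\wedge\dots\wedge dv^k$ is replaced by an arbitrary form $u$. For $k=n=2$, an energy of this kind was proposed by Aubert and Graziani \cite{AuGr} to detect points in images. There $K$ is finite, so its closedness is automatic.

For $1<k<n$, we are not aware of any previous strong existence theorem for an energy of Mumford--Shah type with an unconstrained singular set. When $m=1$, the usual remedy is to require $K$ to be connected, and for the $p$-compliance problem, in which a Dirichlet condition is imposed on $K$, this requirement is essential \cite{Bul}. By contrast, take $k=n-1$ and $\lambda=0$ in~\eqref{eq:E}. Then $du-f$ is a vector field with prescribed divergence away from $K$, and one is looking for an optimal network along which transport is free of charge. Theorem~\ref{thm:B} provides a closed optimal network with no restriction on its components.

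Theorem~\ref{thm:B} settles strong existence for the energies~\eqref{eq:E} in all intermediate codimensions. It does not cover the polyconvex energies of \cite{AG}, for which we have no substitute for the elliptic estimate in Lemma~\ref{lem:uhl}. We do not address the smoothness of $K$.

\paragraph{Proofs of the main results: a sketch}
If $K$ is small, the $k$-skeleton of a randomly translated grid is likely to miss it. To prove Theorem~\ref{thm:A}, we pull $u$ back by a Federer--Fleming retraction \cite{FF} onto this skeleton. The choice of a grid avoiding the singular set follows \cite{CFI1}, the use of random translations follows White \cite{Wh}, and the homogeneous extensions in the boundary layer are as in Luckhaus' lemma \cite{Luc}.

A single pull-back controls the differential only for $p<(k+1)/k$. We therefore average the pulled-back \emph{forms} over the centres of the last radial projection. This does not smear out the singular set, because the skeleton misses $K$. The remaining projections are harmless for $p<(k+2)/k$, which covers all $p<k'$ when $k\ge2$. For $p\ge k'$, the form $du$ is closed across $K$ and can be treated separately.

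Theorem~\ref{thm:B} relies on a decay lemma, proved by blow-up as in \cite{DCL,CFI2,CCI}. We use no weak formulation. Instead, we study the limit of the energy measures of a minimising sequence, as is done for Plateau's problem in \cite{DGM,DDG}. Our decay lemma only requires the coordinate \emph{projections} of the singular sets to be small. It thus gives both a closed limit set and, through the Besicovitch--Federer theorem, its rectifiability; this use of the projection theorem goes back to Almgren \cite{Alm}. For the sharp lower semicontinuity of $\HH^m$, we distort the grid so that its $k$-skeleton passes through the holes of an almost flat singular set.

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects notation and tools. Theorem~\ref{thm:A} is proved in Section~\ref{sec:approx} and Theorem~\ref{thm:B} in Section~\ref{sec:exist}. Appendix~\ref{app:flux} contains a compactness lemma for fluxes, and Appendix~\ref{app:example} discusses the condition $q<k'$.

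\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{enumerate}[(i)]
\item We set $Q_r(x):=x+Q_r$ and denote the maximum norm by $|\cdot|_\infty$. Subsequences are not relabelled. Weak convergence of measures in an open set is tested against continuous functions with compact support.

\item Forms are identified with Borel representatives. If $(K,u)\in\A(U)$, then $K$ is Lebesgue negligible, and we extend $u$ and $du$ by zero to $K$.

\item The \emph{shadow} of a $\sigma$-compact set $K$ is
\[
 \sh(K):=\sum_{P}\LL^m(P(K)),
\]
where $P$ runs over the orthogonal projections onto the coordinate $m$-planes. With $c_n:=\binom nk$, we have $\sh(K)\le c_n\HH^m(K)$. Cubes and shadows depend on the choice of orthonormal coordinates, which we call a \emph{frame}.

\item A \emph{$j$-box} is an oriented closed $j$-dimensional rectangle with edges parallel to the axes. A \emph{cubical $j$-chain} $Z$ is a finite sum of $j$-boxes. For a $j$-form $\omega$ in $U$, we write
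\[
 \langle\omega,Z\rangle(a):=\int_{a+Z}\omega ,
\]
for those $a$ such that all the translated boxes lie in $U$. By Fubini's theorem, for a $j$-box $\sigma$ and $\alpha\ge1$,
\begin{equation}\label{eq:fluxbound}
 \|\langle\omega,\sigma\rangle\|_{L^\alpha}\le\HH^j(\sigma)\|\omega\|_{L^\alpha(U)}.
\end{equation}

\item The \emph{cubes} of the grid $\ell\Z^n$ are closed. Its \emph{cells} are their relatively open faces, of all dimensions from $0$ to $n$.
\end{enumerate}

\subsection{Differential forms}

Let $Q$ be an open cube. The homotopy operator $\T$ of Iwaniec and Lutoborski \cite[Section~4]{IL} is linear, lowers the degree by one, and is given by a kernel bounded by $C|x-y|^{1-n}$. In particular, it is compact on $L^\alpha(Q)$ for $1\le\alpha<\infty$. For forms of positive degree with $\omega,d\omega\in L^1(Q)$, it satisfies
\begin{equation}\label{eq:homotopy}
 \omega=d\T\omega+\T d\omega .
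\end{equation}

We shall use the following estimate, due to Uhlenbeck \cite{Uhl} for $\alpha\ge2$ and to Hamburger \cite{Ham} in general.

\begin{lemma}\label{lem:uhl}
Let $1<\alpha<\infty$ and let $\omega\in L^\alpha(Q_1)$ be a closed form such that $\int|\omega|^{\alpha-2}\omega\cdot d\beta=0$ for every smooth compactly supported form $\beta$. Then
\[
 \operatorname*{ess\,sup}_{Q_{1/2}}|\omega|^\alpha\le C(n,\alpha)\int_{Q_1}|\omega|^\alpha .
\]
\end{lemma}

\begin{lemma}\label{lem:removable}
Let $K$ be relatively closed in $U$, with $\HH^m(K)<\infty$. If $\omega\in L^{k'}_\loc(U)$, $\xi\in L^1_\loc(U)$ and $d\omega=\xi$ in $U\setminus K$, then $d\omega=\xi$ in $U$.
\end{lemma}

\begin{proof}
Let $\beta$ be a test form. The compact set $K\cap\spt\beta$ has finite $\HH^{n-k}$-measure, and hence zero $k$-capacity \cite[Section~4.7.2]{EG}. So there are smooth functions $0\le\chi_i\le1$, equal to $1$ near this set, with $\chi_i\to0$ a.e.\ and $d\chi_i\to0$ in $L^k$. Test with $(1-\chi_i)\beta$ and let $i\to\infty$.
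\end{proof}

\subsection{Generic translations}

Pull-backs by degenerate maps are well behaved after almost every translation of the target.

\begin{lemma}\label{lem:pullback}
Let $V,W\subset\R^n$ be open, let $\omega$ be a $(k-1)$-form with $\omega,d\omega\in L^1_\loc(V)$, and let $\varphi\in(W^{1,k}_\loc\cap L^\infty_\loc)(W;\R^n)$. For a.e.\ $a\in\R^n$ the following holds. In every open set $W'\subset\subset W$ that $a+\varphi$ maps, up to a null set, into a compact subset of $V$, the forms $(a+\varphi)^*\omega$ and $(a+\varphi)^*d\omega$ are integrable and
\[
 d(a+\varphi)^*\omega=(a+\varphi)^*d\omega .
\]
Moreover, if $Z$ is a cubical $k$-chain, then $\langle d\omega,Z\rangle(a)=\langle\omega,\partial Z\rangle(a)$ for a.e.\ $a$ with $a+Z\subset V$.
\end{lemma}

\begin{proof}
Using a countable family of cut-off functions, we may assume that $\omega$ has compact support in $V$. If $\omega$ is smooth, the first identity follows by mollifying $\varphi$, since only minors of order at most $k$ appear.

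In general, take mollifications $\omega_i$ such that $h:=\sum_i(|\omega_i-\omega|+|d\omega_i-d\omega|)$ is integrable. For $W'\subset\subset W$,
\[
 \int_{\R^n}\int_{W'}(1+|D\varphi|)^k\,h(a+\varphi(x))\,dx\,da=\|h\|_{L^1}\int_{W'}(1+|D\varphi|)^k<\infty .
\]
Thus, for a.e.\ $a$, the pull-backs of $\omega_i$ and $d\omega_i$ converge in $L^1_\loc(W)$ to those of $\omega$ and $d\omega$. The last assertion follows in the same way from Stokes' theorem for $\omega_i$.
\end{proof}

\begin{lemma}\label{lem:slices}
Let $\sigma$ be a $j$-dimensional cube of side $\ell$, let $\psi\colon\sigma\to\R^n$ be $\Lambda$-Lipschitz, and let $\HH^m(G)<\infty$. Set $G_a:=\{y\in\sigma:a+\psi(y)\in G\}$. If $j<k$, then $G_a=\emptyset$ for a.e.\ $a$. If $j\ge k$, then
\[
 \int^*_{\R^n}\HH^{j-k}(G_a)\,da\le C(n,\Lambda)\,\ell^j\,\HH^m(G).
\]
\end{lemma}

\begin{proof}
The set $\{(y,a):y\in G_a\}$ is the image of $\sigma\times G$ under the Lipschitz map $(y,x)\mapsto(y,x-\psi(y))$. Its $\HH^{j+m}$-measure is therefore at most $C\ell^j\HH^m(G)$. If $j<k$, its projection onto the variable $a$ is Lebesgue negligible. If $j\ge k$, apply Eilenberg's inequality \cite[2.10.25]{Fed} to this projection.
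\end{proof}

When $G$ is $\sigma$-compact, the integrand above is a Borel function of $a$, and of any further parameter on which $\psi$ depends continuously.

\section{Sobolev approximation of forms with small singular set}\label{sec:approx}

Throughout this section we fix $\ell>0$ and $L\in\ell\N$ with $L\ge2\ell$. We denote by $X$ the part of the $k$-skeleton of the grid $\ell\Z^n$ that lies in $\cl{Q_L}$. We also fix a $\Lambda$-Lipschitz map $\psi\colon\R^n\to\R^n$ with
\begin{equation}\label{eq:psi}
 |\psi(x)-x|_\infty\le\ell\quad\text{for all }x,\qquad \psi=\id\quad\text{outside }Q_{L+\ell}.
\end{equation}
For Theorem~\ref{thm:A}, the choice $\psi=\id$ suffices.

Let $U\supset\cl{Q_{L+3\ell}}$ be open and let $(K,u)\in\A(U)$. We call $a\in[0,\ell]^n$ \emph{good} if
\[
 (a+\psi(X))\cap K=\emptyset .
\]
For a grid cube $Q\subset\cl{Q_{L+\ell}}$ and a Borel function $h\ge0$, define
\begin{align*}
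 I_Q(h;a)&:=\sum_\sigma\ell^{\,n-\dim\sigma}\int_\sigma h(a+\psi(y))\,d\HH^{\dim\sigma}(y),\\
 J_Q(a)&:=\sum_\sigma\ell^{\,n-\dim\sigma}\,\HH^{\dim\sigma-k}\big(\{y\in\sigma:a+\psi(y)\in K\}\big),
\end{align*}
where the sums run over the cells $\sigma\subset Q$ of dimension at least $k$. These quantities involve $\psi$ only through $\psi|_Q$. With $Q^*:=Q+[-\ell,2\ell]^n$, Fubini's theorem and Lemma~\ref{lem:slices} give
\begin{equation}\label{eq:mean}
 \fint_{[0,\ell]^n}I_Q(h;a)\,da\le C\int_{Q^*}h,\qquad
 \fint_{[0,\ell]^n}J_Q(a)\,da\le C\HH^m(K\cap Q^*).
\end{equation}

\begin{theorem}\label{thm:approx}
For a.e.\ good $a$ there is a pair $(K_a,u_a)\in\A(U)$ with the following properties.
\begin{enumerate}[(i)]
\item It coincides with $(K,u)$ outside $a+Q_{L+\ell}$, and $K_a\cap Q_{L-2\ell}=\emptyset$.
\item For every grid cube $Q\subset\cl{Q_{L+\ell}}$ and every $\alpha\in[1,k')$,
\begin{gather*}
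 \int_{a+Q}|u_a|^\alpha\le CI_Q(|u|^\alpha;a),\qquad
 \int_{a+Q}|du_a|^\alpha\le CI_Q(|du|^\alpha;a),\\
 \HH^m(K_a\cap(a+Q))\le CJ_Q(a),
\end{gather*}
where $C=C(n,\alpha,\Lambda)$.
\item If $\psi=\id$, then in $Q_{L-\ell}$ we have
\[
 u_a(a+\cdot)=\mathcal P[u(a+\cdot)],\qquad du_a(a+\cdot)=\mathcal P[du(a+\cdot)].
\]
Here $\mathcal P$ is a linear operator, independent of $a$, $K$ and $u$, which acts on the tangential part of a form on the $k$-cells of $X$. It is bounded from $L^\alpha(X,\HH^k)$ to $L^\alpha(Q_{L-\ell})$ for $\alpha\in[1,k')$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:sum}
The cubes $Q^*$ have bounded overlap. If $a+Q$ meets a set $S$ for some $a\in[0,\ell]^n$, then $Q^*$ lies in the closed $3\ell$-neighbourhood $S^+$ of $S$, taken in the maximum norm. Hence, by (i), (ii) and~\eqref{eq:mean}, each of
\[
 \int_S|u_a|^\alpha,\qquad\int_S|du_a|^\alpha,\qquad\HH^m(K_a\cap S)
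\]
has a measurable majorant whose mean over $a$ is at most $C$ times the same quantity for $(K,u)$ on $S^+\cap U$. The constant does not depend on $\ell$ or $L$.
\end{remark}

\begin{remark}\label{rk:good}
Let $\psi=\id$. If $a$ is not good, then $P(a)\in P(K)+\ell\Z^m$ for some coordinate projection $P$. So the translations that are not good fill a proportion at most $\sh(K)/\ell^m$ of $[0,\ell]^n$.
\end{remark}

By scaling, we take $\ell=1$ until the end of the proof of Theorem~\ref{thm:approx}.

\subsection{The averaged retraction}

Call a cell \emph{inner} if it is contained in $Q_L$; all other cells are disjoint from $Q_L$. Given a cell $\sigma$ and a point $c$ of the concentric cube of half the size, let $\pi_{\sigma,c}\colon\cl\sigma\setminus\{c\}\to\partial\sigma$ be the radial projection from $c$. Then $|D\pi_{\sigma,c}(x)|\le C/|x-c|$. In polar coordinates, we find
\begin{equation}\label{eq:polar}
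 \int_\sigma|x-c|^{-\beta}\,h(\pi_{\sigma,c}(x))\le C(n,\beta)\int_{\partial\sigma}h
 \qquad\text{for } h\ge0,\ 0\le\beta<\dim\sigma .
\end{equation}

Choose such a point $c_\sigma$ in each inner $(k+1)$-cell, independently and uniformly. We write $c=(c_\sigma)$ and denote the mean by $\fint dc$. Define maps $\Phi$ and $\Phi_c$ by induction on the dimension of the cells:
\begin{itemize}
\item on cells that are not inner, and on cells of dimension at most $k$, both are the identity;
\item on an inner $(k+1)$-cell $\sigma$, we set $\Phi:=\id$ and $\Phi_c:=\pi_{\sigma,c_\sigma}$;
\item on an inner cell $\sigma$ of dimension at least $k+2$, with centre $o$, we set $\Phi:=\Phi|_{\partial\sigma}\circ\pi_{\sigma,o}$ and $\Phi_c:=\Phi_c|_{\partial\sigma}\circ\pi_{\sigma,o}$.
\end{itemize}
The maps $\Phi$ and $\Phi_c$ are defined and locally Lipschitz outside compact polyhedral sets $\Sigma\subset\Sigma_c\subset Q_L$. These have dimensions at most $m-2$ and $m-1$ respectively, and $\Sigma=\emptyset$ if $m=1$. Both maps send the closure of each cell into itself. By induction, for $x\notin\Sigma_c$,
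\begin{equation}\label{eq:dichotomy}
 \Phi_c(x)\in X\quad\text{if }\Phi(x)\in Q_L,\qquad
 \Phi_c(x)=\Phi(x)\quad\text{if }\Phi(x)\notin Q_L .
\end{equation}

\begin{lemma}\label{lem:retraction}
Let $Q$ be a grid cube, $h\ge0$ a Borel function and $1\le\alpha<k'$. Then
\begin{equation}\label{eq:retraction}
 \int_Q\Big(\fint(1+|D\Phi_c|)^k\,h\circ\Phi_c\,dc\Big)^\alpha dx
 \le C(n,\alpha)\sum_\sigma\int_\sigma h^\alpha\,d\HH^{\dim\sigma}.
\end{equation}
The sum runs over the $k$-cells of $Q$ and over its cells of dimension larger than $k$ that are not inner. Moreover, $\Phi_c$ is bounded in $W^{1,k}_\loc(\R^n)$, uniformly in $c$.
\end{lemma}

\begin{proof}
For a cell $\sigma$ of dimension at least $k+1$, let $M_\sigma$ be the mean in brackets, computed on $\sigma$ with tangential derivatives. We estimate $\int_\sigma M_\sigma^\alpha$ by induction on $\dim\sigma$. If $\sigma$ is not inner, then $M_\sigma\le Ch$.

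Let $\sigma$ be an inner $(k+1)$-cell. Since $k<\dim\sigma$, the mean $\fint|x-c_\sigma|^{-k}dc$ is bounded uniformly in $x\in\sigma$. H\"older's inequality with the weight $|x-c_\sigma|^{-k}$ then gives
\[
 M_\sigma(x)^\alpha\le C\fint|x-c_\sigma|^{-k}\,h^\alpha(\pi_{\sigma,c_\sigma}(x))\,dc .
\]
Hence $\int_\sigma M_\sigma^\alpha\le C\int_{\partial\sigma}h^\alpha$ by~\eqref{eq:polar}.

Let $\sigma$ be an inner cell of dimension at least $k+2$. For a.e.\ $x\in\sigma$, the point $\pi_{\sigma,o}(x)$ lies in a facet $\sigma'$ of $\sigma$, and
\[
 M_\sigma(x)\le C|x-o|^{-k}M_{\sigma'}(\pi_{\sigma,o}(x)).
\]
Because $k\ge2$, we have
\[
 k\alpha<kk'=k+1+\frac1{k-1}\le k+2\le\dim\sigma .
\]
So~\eqref{eq:polar} yields $\int_\sigma M_\sigma^\alpha\le C\sum_{\sigma'}\int_{\sigma'}M_{\sigma'}^\alpha$. This proves~\eqref{eq:retraction}.

For $\alpha=1$ the same induction works with $c$ fixed. Taking $h=1$, we get $\int_Q|D\Phi_c|^k\le C$. Since $\Phi_c$ is locally bounded, and locally Lipschitz outside a closed $\HH^{n-1}$-null set, it belongs to $W^{1,k}_\loc$.
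\end{proof}

\subsection{Construction of the approximation}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Set $\Psi_c:=a+\psi\circ\Phi_c$. For good $a$, define
\begin{align*}
 u_a(a+x)&:=\fint(\Psi_c^*u)(x)\,dc,\\
 K_a-a&:=(\Sigma\setminus Q_{L-1})\cup\{x\notin\Sigma:\ \Phi(x)\notin Q_L,\ a+\psi(\Phi(x))\in K\}.
\end{align*}

\setcounter{step}{0}
\begin{step}[The pair is admissible]
Since $\Phi$ preserves grid cubes, it maps $Q_{L-1}\setminus\Sigma$ into $Q_L$. Thus the second set in the definition of $K_a-a$ does not meet $Q_{L-1}$. It is relatively closed in $(U-a)\setminus\Sigma$, so $K_a$ is relatively closed in $U$. Property~(i) is now clear.

We claim that each $x\in U-a$ with $a+x\notin K_a$ has a neighbourhood that all the maps $\Psi_c$ send into one compact subset of $U\setminus K$. If $x\in Q_{L-1}$, or if $x\notin\Sigma$ and $\Phi(x)\in Q_L$, the compact set $a+\psi(X)$ will do, by~\eqref{eq:dichotomy}. Otherwise $\Phi$ is continuous at $x$ and $a+\psi(\Phi(x))\notin K$. In this case, by~\eqref{eq:dichotomy} again, it is enough to add to $a+\psi(X)$ a small closed ball around the latter point.

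By Lemma~\ref{lem:pullback} and Fubini's theorem, for a.e.\ good $a$ the identity $d\Psi_c^*u=\Psi_c^*du$ holds in these neighbourhoods for a.e.\ $c$. For compact sets $D\subset U\setminus K$ and $D'\subset\R^n$, Lemma~\ref{lem:retraction} also gives
\[
 \int_{\R^n}\fint\int_{D'}(1+|D\Phi_c|)^k\,\big((|u|+|du|)\mathbf 1_D\big)(\Psi_c(x))\,dx\,dc\,da<\infty .
\]
So, for a.e.\ good $a$, we may average the identity over $c$. We find that $u_a$ and $du_a$ are locally integrable in $U\setminus K_a$, and that
\begin{equation}\label{eq:dua}
 du_a(a+x)=\fint(\Psi_c^*du)(x)\,dc .
\end{equation}
The finiteness of $\HH^m(K_a)$ will follow from Step~3 and~\eqref{eq:mean}.
\end{step}

\begin{step}[The bulk estimates]
For a form $\omega$ of degree at most $k$, we have $|\Psi_c^*\omega|\le C(1+|D\Phi_c|)^k\,|\omega|\circ\Psi_c$. The first two inequalities in~(ii) follow from~\eqref{eq:retraction}, applied to $h=|u|(a+\psi)$ and to $h=|du|(a+\psi)$.

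For~(iii), set $\mathcal P\omega:=\fint\Phi_c^*\omega\,dc$. If $Q\subset\cl{Q_{L-1}}$, only $k$-cells appear on the right of~\eqref{eq:retraction}, so $\mathcal P$ is bounded as stated. For a.e.\ $x\in Q$, the map $\Phi_c$ sends a neighbourhood of $x$ into a single $k$-cell. Hence only the tangential part of $\omega$ is involved.
\end{step}

\begin{step}[The measure of the singular set]
Let $G:=\{y\in Q:a+\psi(y)\in K\}$. By Lemma~\ref{lem:slices}, for a.e.\ $a$ the set $G$ misses the cells of dimension less than $k$, and $J_Q(a)<\infty$. For a cell $\sigma\subset Q$ of dimension $j\ge k$, put
\[
 N(\sigma):=\HH^{j-k}(\sigma\cap\Phi^{-1}(G)).
\]
We show by induction on $j$ that $N(\sigma)\le CJ_Q(a)$. This is obvious if $\Phi=\id$ on $\sigma$. Otherwise $\sigma\cap\Phi^{-1}(G)$ lies in the cone over $\partial\sigma\cap\Phi^{-1}(G)$ with vertex at the centre of $\sigma$. Therefore
\[
 N(\sigma)\le C\HH^{j-1-k}(\partial\sigma\cap\Phi^{-1}(G))=C\sum_{\sigma'}N(\sigma'),
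\]
where $\sigma'$ runs over the facets of $\sigma$. The cells of lower dimension do not contribute, since on them $\Phi^{-1}(G)$ is empty or $N$ is finite. For the same reason, $\HH^m(Q\cap\Phi^{-1}(G))$ equals the value of $N$ on the interior of $Q$. Since $\HH^m(\Sigma)=0$, the last inequality in~(ii) follows.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\psi=\id$, $\ell=(t-s)/10$, and $L\in\ell\N$ with $s+5\ell\le L<s+6\ell$. If $\eta_0$ is small, Remark~\ref{rk:good} shows that at least half of the translations are good. Apply Remark~\ref{rk:sum} with $S=Q_t$ to the two integrals, and with $S=Q_t\setminus Q_{L-2\ell}$ to the singular set. Markov's inequality then provides a good $a$ for which the three estimates hold.
\end{proof}

\section{Existence and regularity of minimisers}\label{sec:exist}

From now on we assume~\eqref{eq:H}. The infimum of $E(\cdot,\cdot\,;\Omega)$ is finite, since $(\emptyset,0)$ is admissible. Fix a minimising sequence $(K_j,u_j)$. After extraction of a subsequence,
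\begin{equation}\label{eq:limits}
 \mu_j:=E(K_j,u_j;\cdot)\wto\mu,\qquad\nu_j:=\HH^m\res K_j\wto\nu
\end{equation}
as measures in $\Omega$, with $\nu\le\mu$. Our candidate for the singular set is
\begin{equation}\label{eq:Kinf}
 K_\infty:=\Big\{x\in\Omega:\ \limsup_{r\to0}r^{-m}\mu(B_r(x))>0\Big\}.
\end{equation}
Theorem~\ref{thm:B} will be deduced from the following statement.

\begin{theorem}[Structure of the limit]\label{thm:structure}
The set $K_\infty$ is relatively closed in $\Omega$, has finite $\HH^m$-measure and is $\HH^m$-rectifiable. Moreover,
\[
 \nu(\Omega\setminus K_\infty)=0\qquad\text{and}\qquad\nu\ge\HH^m\res K_\infty .
\]
\end{theorem}

Given a frame and a cube with $\cl{Q_r(x)}\subset\Omega$, we set
\[
 e(x,r):=\frac{\mu(\cl{Q_r(x)})}{r^m},\qquad
 \varsigma(x,r):=\limsup_{j\to\infty}\frac{\sh(K_j\cap Q_r(x))}{r^m}\le c_n\,e(x,r).
\]

\begin{theorem}[Decay lemma]\label{thm:decay}
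There are $\tau\in(0,1/4)$ and $\delta\in(0,1)$ such that, in every frame, if $\cl{Q_r(x)}\subset\Omega$, $r\le\delta$ and $\varsigma(x,r)\le\delta$, then
\begin{equation}\label{eq:decay}
 e(x,\tau r)\le\tau\,e(x,r)+r .
\end{equation}
If all the sets $K_j$ are $\HH^m$-rectifiable, the condition $\varsigma(x,r)\le\delta$ may be replaced by $e(x,r)\ge1/\delta$.
\end{theorem}

Both theorems rest on two auxiliary results about sequences in the unit cube. We write $x=(x',x'')\in\R^m\times\R^k$ and $\Pi:=\R^m\times\{0\}$.

\subsection{Cutting off in a thin shell}

\begin{prop}\label{prop:cutoff}
Let $(G_j,v_j)\in\A(Q_1)$ and $0\le\eps_j\to0$. Suppose that $dv_j$ is bounded in $L^p(Q_1)$, that $\eps_jv_j$ is bounded in $L^q(Q_1)$, and that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $\sh(G_j)\to0$, $dv_j\wto0$ and $\eps_jv_j\wto0$;
\item $\HH^m\res G_j\wto\kappa\HH^m\res\Pi$ for some $\kappa\in[0,1)$, and $dv_j\to0$, $\eps_jv_j\to0$ in $L^1(Q_1)$;
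\item the sets $G_j$ are $\HH^m$-rectifiable and, if $p\ge k'$, also $dv_j\wto0$.
\end{enumerate}
Let $0<s<t<1$ and $S:=Q_t\setminus Q_s$. For large $j$, the pair $(G_j,v_j)$ has a competitor $(G_j',v_j')$ in $Q_t$ such that $G_j'\cap Q_s=\emptyset$, $v_j'=0$ in $Q_s$, and
\begin{gather*}
 \int_S\left(|dv_j'|^p+|\eps_jv_j'|^q\right)\le C\int_S\left(|dv_j|^p+|\eps_jv_j|^q\right)+o(1),\\
 \HH^m(G_j'\cap S)\le C\HH^m(G_j\cap S)+C' .
\end{gather*}
The constant $C$ does not depend on $j$, $s$ or $t$. In cases (a) and (b) we have $C'=0$; in case (c), $C'$ depends only on $n$ and $t-s$.
\end{prop}

\begin{proof}
Take $\ell=(t-s)/20$ and $L\in\ell\N$ with $s+10\ell\le L<s+11\ell$. Set
\[
 Q':=Q_{L-3\ell},\qquad S_0:=\cl{Q_{L+2\ell}}\setminus Q_{L-6\ell}.
\]
The closed $3\ell$-neighbourhood of $S_0$ lies in $S$. Fix a smooth function $0\le\zeta\le1$ that vanishes in $Q_{L-4\ell}$ and equals $1$ in a neighbourhood of $\R^n\setminus Q'$. Fix also a $(1/\ell)$-Lipschitz function $0\le\eta\le1$ that equals $1$ on $Q_L$ and vanishes outside $Q_{L+\ell}$.

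All our competitors will be trivial in $Q_{L-6\ell}$ and unchanged outside $\cl{Q_{L+2\ell}}$, so it suffices to estimate them on $S_0$. In the first four steps we assume $p<k'$.

\setcounter{step}{0}
\begin{step}[Approximation in case (a)]
Apply Theorem~\ref{thm:approx} to $(G_j,v_j)$ with $\psi=\id$. By Remark~\ref{rk:good}, a uniformly distributed $a\in[0,\ell]^n$ is good with probability tending to $1$.

Let $\chi$ be a bounded $k$-form on $Q_{L-\ell}$. We claim that
\begin{equation}\label{eq:weaknull}
 a\longmapsto\int_{Q_{L-\ell}}\mathcal P[dv_j(a+\cdot)]\cdot\chi
 \qquad\text{tends to $0$ in }L^1([0,\ell]^n).
\end{equation}
By Theorem~\ref{thm:approx}(iii), the integral equals $\int_Xdv_j(a+y)\cdot\chi^*(y)\,d\HH^k(y)$ for a fixed tangential form $\chi^*\in L^{p/(p-1)}(X)$. Approximating $\chi^*$ by a step form produces an error that is small in $L^1(da)$, uniformly in $j$. For a step form, the integral is a finite linear combination of fluxes $\langle dv_j,\sigma\rangle(a)$ through $k$-boxes. These tend to zero in $L^1$ by Lemma~\ref{lem:flux}(ii), and~\eqref{eq:weaknull} follows.

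The same holds for $\eps_jv_j$. Indeed, the integral over a $k$-box of a tangential coefficient of a $(k-1)$-form is an integral of fluxes through parallel $(k-1)$-boxes.

We now use Remark~\ref{rk:sum} for the sets $S_0$ and $Q_1$, and~\eqref{eq:weaknull} for countable dense families of test forms. Markov's inequality and a diagonal argument give good translations $a_j$ for which the approximations $(\widetilde G_j,\widetilde v_j)$ satisfy:
\begin{enumerate}[(P1)]
\item each of $\int_{S_0}|d\widetilde v_j|^p$, $\int_{S_0}|\eps_j\widetilde v_j|^q$ and $\HH^m(\widetilde G_j\cap S_0)$ is at most $C$ times the corresponding quantity for $(G_j,v_j)$ on $S$;
\item $d\widetilde v_j\wto0$ in $L^p(Q')$ and $\eps_j\widetilde v_j\wto0$ in $L^q(Q')$.
\end{enumerate}
The translation by $a_j$ does not affect (P2), because the translates of a test form by vectors in $[0,\ell]^n$ form a compact set in the dual space.
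\end{step}

\begin{step}[Approximation in case (b)]
For $z\in\ell\Z^m$ with $|z|_\infty\le L+\ell$, consider the set of holes
\[
 H_z:=\{y\in z+[0,\ell]^m:\ (\{y\}\times[-t,t]^k)\cap G_j=\emptyset\}.
\]
Its complement in $z+[0,\ell]^m$ is the projection of $G_j\cap((z+[0,\ell]^m)\times[-t,t]^k)$, which has $\HH^m$-measure at most $\kappa\ell^m+o(1)$. So $\LL^m(H_z)\ge(1-\kappa)\ell^m/2$ for large $j$.

Choose, independently and uniformly, $a\in[0,\ell]^m\times[\ell/4,3\ell/4]^k$ and $y_z\in H_z$. Put
\[
 b_z:=y_z-z-a'\in[-\ell,\ell]^m .
\]
Let $b(x')$ be the piecewise multilinear function with values $b_z$ at the vertices $z$, and let
\[
 \psi_b(x):=(x'+\eta(x)b(x'),\,x'').
\]
This map satisfies~\eqref{eq:psi}, with a Lipschitz constant depending only on $n$.

We claim that $a$ is good for $\psi_b$ with probability tending to $1$. A closed $k$-cell of $X$ parallel to $\{0\}\times\R^k$ is mapped by $a+\psi_b$ into some $\{y_z\}\times[-t,t]^k$, which misses $G_j$. On any other $k$-cell, one coordinate of $x''$ is constant and belongs to $\ell\Z$. The image of such a cell thus lies in the compact set
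\[
 D:=\{x\in\cl{Q_t}:\dist(x,\Pi)\ge\ell/4\},
\]
and $\HH^m(G_j\cap D)\to0$. By Lemma~\ref{lem:slices}, the set of $a$ for which this image meets $G_j\cap D$ has measure tending to zero, uniformly in $b$. The law of $(a,(b_z)_z)$ has a density bounded independently of $j$, and the claim follows.

For a fixed grid cube $Q$, the quantities $I_Q$ and $J_Q$ depend only on $a$ and on $2^m$ of the vectors $b_z$. The joint law of these variables is at most $C(n,\kappa)$ times the uniform probability on $[0,\ell]^n\times([-\ell,\ell]^m)^{2^m}$. Under the uniform probability we may fix $b$ and integrate in $a$ first. Hence~\eqref{eq:mean} and Remark~\ref{rk:sum} remain valid for the present expectations, with constants that also depend on $\kappa$.

Apply Markov's inequality to the majorants, on $S_0$ and on $Q_1$, with the exponents $p$ and $q$ and also with the exponent $1$. We obtain a set of parameters $(a,b)$ of positive Lebesgue measure on which $a$ is good and all these bounds hold. Fix a $b$ whose section has positive measure, and then an $a$ in this section to which Theorem~\ref{thm:approx} applies. The resulting pairs satisfy (P1). Moreover, $d\widetilde v_j$ and $\eps_j\widetilde v_j$ are bounded in $L^p$ and $L^q$ respectively, and tend to zero in $L^1$. So (P2) holds as well.
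\end{step}

\begin{step}[Conclusion in cases (a) and (b)]
Since $\widetilde G_j\cap Q_{L-2\ell}=\emptyset$, both $\widetilde v_j$ and $d\widetilde v_j$ are integrable in $Q'$. Let $\T$ be the homotopy operator of $Q'$, and set
\[
 G_j':=\widetilde G_j,\qquad v_j':=\zeta\widetilde v_j+d\zeta\wedge\T\widetilde v_j .
\]
By~\eqref{eq:homotopy},
\begin{equation}\label{eq:commute}
 dv_j'=\zeta\,d\widetilde v_j+d\zeta\wedge\T d\widetilde v_j .
\end{equation}
By (P2) and the compactness of $\T$, we have $\T d\widetilde v_j\to0$ in $L^p(Q')$ and $\eps_j\T\widetilde v_j\to0$ in $L^q(Q')$. The required estimates now follow from (P1).
\end{step}

\begin{step}[Case (c)]
Let $R$ be the retraction onto the $(k-1)$-skeleton of the grid obtained by projecting radially, from the centres, in all cells of dimension at least $k$. It preserves grid cubes and is locally Lipschitz outside the dual $m$-skeleton. Furthermore, $\operatorname{rank}DR\le k-1$ a.e., and~\eqref{eq:polar} gives $\int_Q|DR|^\beta\le C\ell^n$ for every grid cube $Q$ and every $\beta\in[0,k)$. Let $\Gamma$ be the part of the dual $m$-skeleton in $\cl{Q_{L+\ell}}$, and set
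\[
 \varphi:=\id+\eta\,(R-\id).
\]
This map preserves grid cubes and is locally Lipschitz outside $\Gamma$. The matrix $D\varphi-\eta DR$ is bounded by a dimensional constant, and the minors of $DR$ of order $k$ vanish. So the minors of $D\varphi$ of orders $k-1$ and $k$ are bounded by $CW$, where
\begin{equation}\label{eq:W}
 W:=(1+|DR|)^{k-1},\qquad\int_QW^\alpha\le C\ell^n\quad\text{for }1\le\alpha<k' .
\end{equation}
For $a\in[0,\ell]^n$, define
\[
 v_j'(a+\cdot):=(a+\varphi)^*(\zeta v_j),\qquad
 G_j':=\Big(a+\big(\Gamma\cup\{x\notin\Gamma:a+\varphi(x)\in G_j\}\big)\Big)\setminus Q_{L-5\ell}.
\]
The set $G_j'$ is relatively closed, and $v_j'=0$ in $Q_{L-5\ell}$. If $a+\varphi(x)\in\spt d\zeta$, then $x\in Q_L$, where $\varphi=R$ pulls every $k$-form back to zero. By Lemma~\ref{lem:pullback}, for a.e.\ $a$ we therefore have
\[
 dv_j'(a+\cdot)=(a+\varphi)^*(\zeta\,dv_j)
\]
away from $G_j'$. By~\eqref{eq:W} and Fubini's theorem,
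\[
 \fint\int_{a+Q}\left(|dv_j'|^p+|\eps_jv_j'|^q\right)dx\,da\le C\int_{Q^*}\left(|dv_j|^p+|\eps_jv_j|^q\right).
\]

It remains to check that every $\HH^m$-rectifiable set $G$ satisfies
\begin{equation}\label{eq:coarea}
 \int_{\R^n}\HH^m\big(\{x\in Q\setminus\Gamma:a+\varphi(x)\in G\}\big)\,da\le C\ell^n\HH^m(G).
\end{equation}
If $\HH^m(G)=0$, this follows from Lemma~\ref{lem:slices}, applied on countably many cubes on which $\varphi$ is Lipschitz. So we may assume, after a rotation of the target, that $G$ is the graph of a $1$-Lipschitz $C^1$ map $\gamma\colon\R^m\to\R^k$ over a Borel set $A$. Then $a+\varphi(x)\in G$ means that
\[
 a'+\varphi'(x)\in A\qquad\text{and}\qquad a''=\gamma(a'+\varphi'(x))-\varphi''(x).
\]
For fixed $a'$, the $k$-dimensional Jacobian in $x$ of the last expression is at most $CW$. By the coarea formula, the integral in~\eqref{eq:coarea} with respect to $a''$ is at most $C\int_QW\,\mathbf 1_A(a'+\varphi')\,dx$. Integrating in $a'$ gives~\eqref{eq:coarea}.

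We apply~\eqref{eq:coarea} to $G_j\cap Q^*$, sum as in Remark~\ref{rk:sum}, and choose $a$ by Markov's inequality. This gives the conclusion, since $\HH^m(\Gamma)\le C\ell^{-k}=:C'$.
\end{step}

\begin{step}[The case $p\ge k'$]
By Lemma~\ref{lem:removable}, the form $dv_j$ is closed in the whole of $Q_1$. Let $B_j:=\T dv_j$, where $\T$ is now the homotopy operator of $Q_1$. Then $dB_j=dv_j$. In all three cases $dv_j\wto0$, so $B_j\to0$ in $L^p$, and hence in $L^q$.

Apply the previous steps to $(G_j,v_j-B_j)$, with $p$ replaced by $q$. The forms $v_j-B_j$ have zero differential. So do the competitors constructed above, by~\eqref{eq:dua}, \eqref{eq:commute} and Step~4. Now add $\zeta B_j$ to these competitors. Since $d(\zeta B_j)=\zeta\,dv_j+d\zeta\wedge B_j$, the resulting pairs have all the required properties.\qedhere
\end{step}
\end{proof}

\subsection{Limits of almost minimisers}

Let $f_j\to f_\infty$ in $L^p(Q_1)$, $g_j\to g_\infty$ in $L^q(Q_1)$ and $\gamma_j>0$. Let $\eps_j\to0$, the numbers $\eps_j$ being either all positive or all zero. Consider the energies
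\[
 E_j(G,v;S):=\int_S\left(|dv-f_j|^p+|\eps_jv-g_j|^q\right)+\gamma_j\HH^m(G\cap S).
\]
We say that $(G_j,v_j)\in\A(Q_1)$ is an \emph{almost minimising sequence} if $E_j(G_j,v_j;Q_1)$ is bounded and exceeds the infimum over the competitors in $Q_1$ by $o(1)$.

\begin{prop}\label{prop:limit}
Let $(G_j,v_j)$ be an almost minimising sequence such that $E_j(G_j,v_j;\cdot)\wto\widetilde\mu$ and $\gamma_j\HH^m\res G_j\wto\widetilde\nu$ in $Q_1$. Suppose that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $\sh(G_j)\to0$;
\item $f_\infty=0$, $g_\infty=0$, $\gamma_j=1$, the measure $\widetilde\mu$ is concentrated on $\Pi$, and $\widetilde\nu=\kappa\HH^m\res\Pi$ with $\kappa<1$;
\item $f_\infty=0$, $g_\infty=0$, $\gamma_j\to0$, and the sets $G_j$ are $\HH^m$-rectifiable.
\end{enumerate}
Then $\widetilde\nu=0$ and $\widetilde\mu\ll\LL^n$. If $f_\infty=0$ and $g_\infty=0$, then moreover
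\begin{equation}\label{eq:limitdecay}
 \widetilde\mu(\cl{Q_\rho})\le C_1\rho^n\,\widetilde\mu(Q_1)\qquad\text{for }\rho\le1/2,
\end{equation}
where $C_1=C_1(n,p,q)$.
\end{prop}

\begin{proof}
Passing to a subsequence, we define a $k$-form $\xi\in L^p(Q_1)$ and a $(k-1)$-form $w\in L^q(Q_1)$ as follows.
\begin{itemize}
\item In case (a), $\xi$ and $w$ are the weak limits of $dv_j$ and $\eps_jv_j$. Both are closed, by Lemma~\ref{lem:flux}(i).
\item In case (b), $\xi=0$ and $w=0$. The forms $dv_j$ and $\eps_jv_j$ tend to zero locally away from $\Pi$, in $L^p$ and $L^q$ respectively. Being bounded in these spaces, they tend to zero in $L^1(Q_1)$.
\item In case (c), $w=0$. If $p<k'$, we take $\xi=0$. Otherwise $\xi$ is the weak limit of $dv_j$, which is closed by Lemma~\ref{lem:removable}.
\end{itemize}
In every case, weak lower semicontinuity gives
\begin{equation}\label{eq:lower}
 \widetilde\mu\ge\widetilde\nu+\left(|\xi-f_\infty|^p+|w-g_\infty|^q\right)\LL^n .
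\end{equation}

If the $\eps_j$ vanish, then $w=0$; in that case we take $\chi=0$ below and omit the terms containing $1/\eps_j$. Set $B_j:=\T\xi+w/\eps_j$. Then $dB_j=\xi$ and, since $q\le p$, also $\eps_jB_j\to w$ in $L^q$. So Proposition~\ref{prop:cutoff} applies to $(G_j,v_j-B_j)$. Let $(G_j',v_j')$ be the pairs it provides for given $s<t$.

Let $\beta$ and $\chi$ be smooth forms of degrees $k-1$ and $k-2$, compactly supported in $Q_s$. Then
\[
 \big(G_j',\ v_j'+B_j+\beta+d\chi/\eps_j\big)
\]
is a competitor for $(G_j,v_j)$ in $Q_t$. We compare the energies and let $j\to\infty$. Since $\gamma_jC'\to0$ in all cases, we obtain
\begin{align*}
 \widetilde\mu(Q_t)\le{}&\int_{Q_s}\left(|\xi+d\beta-f_\infty|^p+|w+d\chi-g_\infty|^q\right)\\
 &+C\widetilde\mu(\cl{Q_t}\setminus Q_s)+C\int_{Q_t\setminus Q_s}\left(|\xi|^p+|w|^q+|f_\infty|^p+|g_\infty|^q\right).
\end{align*}
Take $t$ with $\widetilde\mu(\partial Q_t)=0$, let $s\uparrow t$, and then let $t\uparrow1$. As $C$ does not depend on $s$ and $t$,
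\begin{equation}\label{eq:upper}
 \widetilde\mu(Q_1)\le\int_{Q_1}\left(|\xi+d\beta-f_\infty|^p+|w+d\chi-g_\infty|^q\right).
\end{equation}

With $\beta=0$ and $\chi=0$, inequalities~\eqref{eq:lower} and~\eqref{eq:upper} show that $\widetilde\nu=0$ and that equality holds in~\eqref{eq:lower}. If $f_\infty$ and $g_\infty$ vanish, then~\eqref{eq:upper} also says that $\xi$ and $w$ minimise $\int|\xi|^p$ and $\int|w|^q$ under perturbations $d\beta$ and $d\chi$. Their Euler--Lagrange equations and Lemma~\ref{lem:uhl} yield~\eqref{eq:limitdecay}.
\end{proof}

\subsection{Blow-up analysis}

We return to the minimising sequence in~\eqref{eq:limits}. The following rescaling will be used three times.

Consider cubes $\cl{Q_{r_i}(x_i)}\subset\Omega$, each in some frame, with $r_i\to0$. Let $N_i\ge r_i^n$ be numbers such that $\mu(\cl{Q_{r_i}(x_i)})/N_i$ is bounded, and put $t_i:=(N_i/r_i^n)^{1/p}\ge1$. For an index $j=j(i)$, and working with the coefficients of the forms in the chosen frame, define on $Q_1$
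\begin{gather*}
 G_i:=Q_1\cap\frac{K_j-x_i}{r_i},\qquad v_i(y):=\frac{u_j(x_i+r_iy)}{r_it_i},\\
 f_i(y):=\frac{f(x_i+r_iy)}{t_i},\qquad g_i(y):=\frac{g(x_i+r_iy)}{t_i^{p/q}},\qquad
 \eps_i:=\lambda r_it_i^{1-p/q}\le\lambda r_i,\qquad\gamma_i:=\frac{r_i^m}{N_i}.
\end{gather*}
Then $E_i(G_i,v_i;S)=\mu_j(x_i+r_iS)/N_i$. For every sufficiently large $j(i)$ we have
\[
 E_i(G_i,v_i;Q_1)\le\frac{\mu(\cl{Q_{r_i}(x_i)})}{N_i}+\frac1i,\qquad
 \sh(G_i)\le\varsigma(x_i,r_i)+\frac1i,\qquad
 \mu_j(\Omega)-\inf E\le\frac{N_i}i .
\]
In particular, $(G_i,v_i)$ is almost minimising. We denote by $\widetilde\mu$ and $\widetilde\nu$ the limit measures along a subsequence. If $t_i\to\infty$, then $f_i$ and $g_i$ tend to zero uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Since $n\ge m+2$, we can fix $\tau\in(0,1/4)$ with $C_1(2\tau)^n<\tau^{m+1}$. Suppose that no $\delta$ works. Then there are cubes with $r_i\to0$ and
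\[
 e(x_i,\tau r_i)>\tau e(x_i,r_i)+r_i,
\]
such that either $\varsigma(x_i,r_i)\to0$, or the $K_j$ are rectifiable and $e(x_i,r_i)\to\infty$.

Let $N_i:=\mu(\cl{Q_{r_i}(x_i)})$. Then $N_i>\tau^mr_i^{m+1}$, so $t_i\to\infty$. Moreover $\mu(\cl{Q_{\tau r_i}(x_i)})>\tau^{m+1}N_i$, so we may choose $j(i)$ such that $E_i(G_i,v_i;Q_{2\tau})>\tau^{m+1}$. In the limit,
\[
 \widetilde\mu(Q_1)\le1,\qquad\widetilde\mu(\cl{Q_{2\tau}})\ge\tau^{m+1}.
\]
Either $\sh(G_i)\to0$, or the $G_i$ are rectifiable and $\gamma_i=1/e(x_i,r_i)\to0$. Thus case (a) or case (c) of Proposition~\ref{prop:limit} applies, and~\eqref{eq:limitdecay} contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If~\eqref{eq:decay} holds at the radii $r,\tau r,\dots,\tau^{i-1}r$, then by induction
\begin{equation}\label{eq:iterate}
 e(x,\tau^ir)\le\tau^ie(x,r)+i\tau^{i-1}r .
\end{equation}

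\setcounter{step}{0}
\begin{step}[Density lower bound and closedness]
By~\eqref{eq:iterate},
\begin{equation}\label{eq:criterion}
 \text{if $\varsigma(x,r)\to0$ as $r\to0$ in some frame, then $x\notin K_\infty$.}
\end{equation}
Set $\theta:=\delta/c_n$. Suppose that $\cl{Q_r(x)}\subset\Omega$, $r\le\theta/2$ and $e(x,r)\le\theta$. Then $\varsigma(x,r)\le\delta$, and~\eqref{eq:decay} gives $e(x,\tau r)\le\theta$. So~\eqref{eq:iterate} holds for all $i$, and $x\notin K_\infty$. In other words,
\begin{equation}\label{eq:density}
 e(x,r)>\theta\qquad\text{if } x\in K_\infty,\quad r\le\theta/2,\quad\cl{Q_r(x)}\subset\Omega .
\end{equation}
If $x\in\Omega$ is a limit of points of $K_\infty$, it follows that $e(x,r)\ge2^{-m}\theta$ for all small $r$. Hence $K_\infty$ is relatively closed. By~\eqref{eq:density} and the density theorem \cite[Theorem~2.56]{AFP}, we also have $\HH^m(K_\infty)\le C\mu(\Omega)<\infty$.
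\end{step}

\begin{step}[The measure $\nu$ is concentrated on $K_\infty$]
We use Besicovitch's differentiation theorem, which holds for centred cubes \cite[Sections~2.8 and~2.9]{Fed}. For $\nu$-a.e.\ $x$,
\begin{equation}\label{eq:diff}
 \limsup_{r\to0}\frac{(\mu+\LL^n)(\cl{Q_r(x)})}{\nu(\cl{Q_r(x)})}<\infty .
\end{equation}
The derivative of $\LL^n$ with respect to $\nu$ vanishes $\nu$-a.e.\ on any Lebesgue negligible set. Therefore, for $\nu$-a.e.\ $x$, either $x$ is a Lebesgue point of $f$ and $g$, or $r^{-n}\nu(\cl{Q_r(x)})\to\infty$.

Suppose that some $x\in\Omega\setminus K_\infty$ has both of these almost everywhere properties. There are radii $r_i\to0$ with
\[
 \nu(\cl{Q_{r_i/2}(x)})\ge2^{-n-1}\nu(\cl{Q_{r_i}(x)}),
\]
since otherwise $\nu(\cl{Q_r(x)})=O(r^{n+1})$, against~\eqref{eq:diff}. Rescale with $N_i:=(\mu+\LL^n)(\cl{Q_{r_i}(x)})$. For some $c>0$ and all large $j(i)$, we have $\gamma_i\HH^m(G_i\cap Q_{3/4})\ge c$. Hence $\widetilde\nu\ne0$.

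On the other hand, $\varsigma(x,r_i)\le c_ne(x,r_i)\to0$, because $x\notin K_\infty$. Along a subsequence, $f_i$ and $g_i$ converge strongly to constant forms, since $t_i\to\infty$ or $x$ is a Lebesgue point. Proposition~\ref{prop:limit}(a) gives $\widetilde\nu=0$, a contradiction.
\end{step}

\begin{step}[Rectifiability]
Let $Q$ be an open cube, in any frame, with $\cl Q\subset\Omega$. By Step~2, the part of $K_j\cap\cl Q$ outside any given neighbourhood of the compact set $K_\infty\cap\cl Q$ has $\HH^m$-measure tending to zero. Letting the neighbourhood shrink, we obtain
\begin{equation}\label{eq:shadowlimit}
 \limsup_{j\to\infty}\sh(K_j\cap Q)\le\sh(K_\infty\cap\cl Q).
\end{equation}

Split $K_\infty$ into disjoint Borel sets $K^{\rm r}$ and $K^{\rm u}$, the first rectifiable and the second purely unrectifiable. By the Besicovitch--Federer theorem \cite[Theorem~18.1]{Mat}, the projection of $K^{\rm u}$ onto almost every $m$-plane is negligible. So there is a frame in which all its coordinate projections are negligible. In this frame, \eqref{eq:shadowlimit} gives
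\[
 \varsigma(x,r)\le c_nr^{-m}\HH^m(K^{\rm r}\cap\cl{Q_r(x)}).
\]
The right-hand side tends to zero for $\HH^m$-a.e.\ $x\notin K^{\rm r}$. By~\eqref{eq:criterion}, we conclude that $\HH^m(K^{\rm u})=0$.
\end{step}

\begin{step}[The sharp lower bound]
Let $\vartheta$ and $\kappa$ be the densities of the absolutely continuous parts of $\mu$ and $\nu$ with respect to $\HH^m\res K_\infty$. By Step~3 and the differentiation theorem, at $\HH^m$-a.e.\ $x\in K_\infty$ there is a frame in which, as $r\to0$,
\[
 r^{-m}\mu(x+r\,\cdot)\wto\vartheta(x)\HH^m\res\Pi,\qquad
 r^{-m}\nu(x+r\,\cdot)\wto\kappa(x)\HH^m\res\Pi .
\]
By~\eqref{eq:density}, $\vartheta(x)>0$.

Suppose that $\kappa(x)<1$. Rescale along any sequence $r_i\to0$ with $N_i:=r_i^m$, so that $\gamma_i=1$ and $t_i\to\infty$. By a diagonal choice of $j(i)$, we may assume that $\widetilde\mu=\vartheta(x)\HH^m\res\Pi$ and $\widetilde\nu=\kappa(x)\HH^m\res\Pi$ in $Q_1$. Proposition~\ref{prop:limit}(b) then gives $\widetilde\mu\ll\LL^n$, which is absurd. Hence $\kappa\ge1$ almost everywhere on $K_\infty$.\qedhere
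\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) We may assume that $du_j\wto\xi$ in $L^p(\Omega)$ and $\lambda u_j\wto w$ in $L^q(\Omega)$. By Theorem~\ref{thm:structure}, the set $U:=\Omega\setminus K_\infty$ is open, and $\HH^m(K_j\cap D)\to0$ for every compact set $D\subset U$. We apply Lemma~\ref{lem:flux}(i) in $U$ with $\eps_j=\lambda$. If $\lambda>0$, we set $u:=w/\lambda$. If $\lambda=0$, then $w=0$, and we let $u\in L^1_\loc(U)$ be a primitive of $\xi$.

In both cases $(K_\infty,u)\in\A(\Omega)$, $du=\xi$ and $\lambda u=w$. By weak lower semicontinuity and Theorem~\ref{thm:structure},
\[
 E(K_\infty,u;\Omega)\le\int_\Omega\left(|\xi-f|^p+|w-g|^q\right)+\nu(\Omega)\le\lim_{j\to\infty}E(K_j,u_j;\Omega).
\]
So $(K_\infty,u)$ is a minimiser.

(ii) Let $(K,u)$ be any minimiser, and apply the results of this section to the constant sequence. Then $\mu=E(K,u;\cdot)$ and $\nu=\HH^m\res K$. Since $K_\infty$ is closed and $\HH^m(K\setminus K_\infty)=0$, the set $K$ is rectifiable and $K^*\subset K_\infty$.

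Given $D$, fix $R\le\theta/2$ such that $\cl{Q_R(x)}\subset\Omega$ for all $x\in D$. For such $x$ and $r\le R$, either $e(x,r)<1/\delta$ or the second part of Theorem~\ref{thm:decay} applies. Therefore
\[
 e(x,\tau r)\le\max\{\tau^{-m}/\delta,\ \tau e(x,r)+1\}.
\]
Starting from $e(x,R)\le R^{-m}\mu(\Omega)$ and iterating, we find a constant $C_2$ with $e(x,r)\le C_2$ for all $x\in D$ and $r\le R$. This is the upper bound.

Now fix $i\ge1$ with $\tau^iC_2\le\theta/2$, and let $x\in K^*\cap D$ and $r\le R$. If we had $\sh(K\cap Q_r(x))\le\delta\tau^{im}r^m$, then $\varsigma(x,\tau^lr)\le\delta$ for $l=0,\dots,i$. By~\eqref{eq:iterate}, this would give $e(x,\tau^ir)\le\theta/2+r\le\theta$, contradicting~\eqref{eq:density}. Hence
\[
 c_n\HH^m(K\cap Q_r(x))\ge\sh(K\cap Q_r(x))>\delta\tau^{im}r^m .
\]
Comparing cubes with balls completes the proof.
\end{proof}

\appendix

\section{Compactness of fluxes for sequences with vanishing shadows}\label{app:flux}

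\begin{lemma}\label{lem:flux}
Let $U\subset\R^n$ be bounded and open, and let $1<q\le p<\infty$. Let $(G_j,v_j)\in\A(U)$ satisfy $\sh(G_j\cap D)\to0$ for every compact set $D\subset U$. Suppose that $0\le\eps_j\to\eps<\infty$, that $dv_j\wto\xi$ in $L^p(U)$, and that $\eps_jv_j\wto w$ in $L^q(U)$. Then:
\begin{enumerate}[(i)]
\item $d\xi=0$ and $dw=\eps\xi$ in $U$, and $\xi=dv$ for some $v\in L^1_\loc(U)$;
\item for every $k$-box $\sigma$ and every $(k-1)$-box $\sigma'$,
\[
 \langle dv_j,\sigma\rangle\to\langle\xi,\sigma\rangle,\qquad
 \langle\eps_jv_j,\sigma'\rangle\to\langle w,\sigma'\rangle
\]
strongly in $L^1_\loc$ of the open sets where these functions are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a cubical $k$-chain, and let $a$ range over a compact set of translations with $a+Z\subset U$. Those $a$ for which $a+Z$ meets $G_j$ form a set of measure at most $C\sh(G_j\cap D)$, for a suitable compact set $D\subset U$. For almost all the other $a$, Stokes' formula holds by Lemma~\ref{lem:pullback}. Together with the bounds~\eqref{eq:fluxbound}, this gives, in $L^1_\loc$,
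\begin{equation}\label{eq:almostStokes}
 \eps_j\langle dv_j,Z\rangle-\langle\eps_jv_j,\partial Z\rangle\to0,\qquad\text{and}\qquad
 \langle dv_j,Z\rangle\to0\quad\text{if }\partial Z=0 .
\end{equation}

\setcounter{step}{0}
\begin{step}[Proof of (i)]
Passing to the weak limit in~\eqref{eq:almostStokes}, we find that $\eps\langle\xi,Z\rangle=\langle w,\partial Z\rangle$ a.e., and that $\langle\xi,Z\rangle=0$ a.e.\ if $Z$ is a cycle. These identities are inherited by mollifications of $\xi$ and $w$. Applied to $k$-boxes and to boundaries of $(k+1)$-boxes, they give $dw=\eps\xi$ and $d\xi=0$.

By~\eqref{eq:homotopy}, the forms $\omega$ with $\omega,d\omega\in L^1_\loc$ give a fine resolution of the constant sheaf $\R$. Hence the inclusion of smooth forms induces an isomorphism in cohomology. So $\xi=\xi_0+dv_0$, where $\xi_0$ is smooth and closed and $v_0\in L^1_\loc(U)$. By Lemma~\ref{lem:pullback}, $\langle\xi_0,Z\rangle$ vanishes a.e., and hence everywhere, for every cubical $k$-cycle $Z$. Such cycles generate $H_k(U)$. Thus $\xi_0$ is exact, by de Rham's theorem.
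\end{step}

\begin{step}[Proof of (ii)]
Let $h$ be a small multiple of a coordinate vector. If $h$ is parallel to $\sigma$, the chain $(\sigma+h)-\sigma$ consists of two boxes of measure $O(|h|)$. If $h$ is normal to $\sigma$, this chain is, up to sign, the boundary of the $(k+1)$-box swept out by $\sigma$, plus boxes of measure $O(|h|)$. By~\eqref{eq:fluxbound} and~\eqref{eq:almostStokes}, the functions $F_j:=\langle dv_j,\sigma\rangle$ therefore satisfy
\begin{equation}\label{eq:shift}
 \limsup_{j\to\infty}\|F_j(\cdot+h)-F_j\|_{L^1(D')}\le C|h|
\end{equation}
on each compact subset $D'$ of their domain.

The same holds for $F_j:=\langle\eps_jv_j,\sigma'\rangle$. Here the $k$-box $Z$ swept out by $\sigma'$ has measure $O(|h|)$, and~\eqref{eq:almostStokes} allows us to replace $\langle\eps_jv_j,\partial Z\rangle$ by $\eps_j\langle dv_j,Z\rangle$.

By the triangle inequality, \eqref{eq:shift} extends to all small $h\in\R^n$. Let $\varrho_r$ be a mollifier supported in $B_r$. Since the norms in~\eqref{eq:shift} are uniformly bounded, Fatou's lemma gives
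\[
 \limsup_{j\to\infty}\|F_j-F_j*\varrho_r\|_{L^1(D')}\le Cr .
\]
By~\eqref{eq:fluxbound}, $F_j$ converges weakly to the limit $F$ in the statement. So $F_j*\varrho_r\to F*\varrho_r$ uniformly on $D'$ for each small $r$. Letting $r\to0$, we obtain $F_j\to F$ in $L^1(D')$.\qedhere
\end{step}
\end{proof}

\section{The condition $q<k'$}\label{app:example}

Suppose that $\lambda>0$ and $q\ge k'$. For any pair of finite energy we have $u\in L^{k'}(\Omega)$ and $du\in L^p(\Omega)$. By Lemma~\ref{lem:removable}, $(\emptyset,u)$ is then admissible, so the singular set can be discarded. Below this threshold, singular sets cannot be avoided.

\begin{prop}
Assume~\eqref{eq:H}, and let $f=0$ and $\lambda=1$. There is a bounded datum $g$ for which every minimiser satisfies $\HH^m(K)>0$.
\end{prop}

\begin{proof}
We may assume $0\in\Omega$. Let $u_0$ be the pull-back of the volume form of $\mathbb S^{k-1}$ under $x\mapsto x''/|x''|$. Then $|u_0|=|x''|^{1-k}$ belongs to $L^q(\Omega)$, because $q<k'$. The form $u_0$ is closed in $\Omega\setminus\Pi$, but not in $\Omega$. Hence there is $c>0$ such that
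\[
 \int_\Omega\left(|du|^p+|u-g_0|^q\right)\ge2c
\]
whenever $(\emptyset,u)\in\A(\Omega)$ and $\int_\Omega|g_0-u_0|^q\le c$. Fix a bounded $g_0$ with the latter property, and let $g:=Mg_0$ with $M\ge1$.

Let $(K,u)$ have finite energy and $\HH^m(K)=0$. Lemma~\ref{lem:flux}(i), applied to the constant sequence, shows that $(\emptyset,u)$ is admissible. Since $M^p\ge M^q$, it follows that $E(K,u;\Omega)\ge2cM^q$. On the other hand,
\[
 E(\Pi\cap\Omega,Mu_0;\Omega)\le cM^q+\HH^m(\Pi\cap\Omega),
\]
which is smaller for large $M$.
\end{proof}

\end{document}
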